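# Exact scaling theory of pseudo-critical localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pseudo-critical states of non-Hermitian quasiperiodic chains look critical in small systems and localized in large ones. So far they have been identified only numerically. We prove the phenomenon in the non-reciprocal mosaic model where it was found, and determine its scaling law. For almost every phase, each localized eigenstate, of real or complex energy, is a quasi-local image of one explicit trigonometric product. This fixes its localization length $\xi$ exactly. When non-reciprocity stretches the state on a ring of $N$ cells, it is multifractal up to the length $\min(N,\xi)$. For almost every value of the intracell non-reciprocity, its moments obey $P_q=\min(N,\xi)^{-\tau(q)+o(1)}$ with a single spectrum $\tau$, whose curvature at $q=0$ we obtain in closed form. We also construct the complex-energy states from an exact branch point, and show that non-reciprocal domain walls are not needed for the effect.

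## 1 Introduction

Critical eigenstates are neither extended nor localized, and their moments scale with a continuum of exponents [1]. The Hermitian quasiperiodic mosaic chain has exact mobility edges between such states and localized ones [2,3]. Localized states can also contain a critical structure. Ketoja and Satija found self-similar fluctuations in Harper eigenfunctions after dividing out the exponential decay [4], and the same fluctuations appear at a non-Hermitian transition [5]. The rigorous asymptotics of Ref. [6] work on the exponential scale and do not resolve them.

Non-reciprocal hopping lengthens one tail of a localized state [7]. For the mosaic chain with intercell non-reciprocity alone, Jiang et al. obtained the decay rates at real energies [8]. Liang, Li and Xu added intracell non-reciprocity and discovered *pseudo-critical localization*: certain complex-energy states appear critical below a crossover size and localized above it [9]. Their evidence is numerical, and their law for the crossover is an empirical ansatz. Their Lyapunov exponent vanishes on these states, so it supplies no length. Later work obtained product formulas and logarithmic fluctuations for rings that are gauge equivalent to a uniform chain [10,11]. Those rings have no exponentially localized states, and hence no such crossover.

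Here we prove that the pseudo-critical window is multifractal, determine where it ends, and show that its exponents are universal. The main step transforms each localized state into a state of a solvable chain with one-way hopping. The transformation needs no small parameter, and its range stays bounded as $\xi\to\infty$. Proofs are given in the Supplemental Materials.

## 2 Model and localization diagnostics

We take the model of Ref. [9] with two sites per cell and amplitudes $\psi_n=(u_n,v_n)$:

$$
\begin{aligned}
Eu_n&=M_nu_n+(M_n+h)v_n+\lambda_-v_{n-1},\\
Ev_n&=M_nv_n+(M_n-h)u_n+\lambda_+u_{n+1}.
\end{aligned}\tag{1}
$$

Here $M(x)=2\cos2\pi x$, $M_n=M(\theta+n\omega)$ and $\lambda_\pm=\lambda\pm g$, with $0\le g<\lambda$ and $|h|<2$. The frequency $\omega=\sqrt5-2$ is twice the golden mean modulo one. Define

$$
\Lambda^2=\lambda_+\lambda_-,\quad \sigma=\sqrt{E^2-\Lambda^2},\quad z=E+\sigma,\quad r=-\lambda_+/z,\quad M(\varphi)=-h,
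$$

choosing the root so that $|z|\ge\Lambda$.

For a ring we replace $\omega$ by the Fibonacci approximant $\omega_N=2F_{k-1}/F_k-1$. The number of cells $N$ is its reduced denominator, so $|\omega_N-\omega|=O(N^{-2})$.

A *localized state* is an exponentially decaying eigenstate of the infinite chain. It is *simple* if $(H-E)\psi'=\psi$ has no exponentially decaying solution. *Stretching* by $a\ge0$ is the imaginary gauge transformation

$$
\lambda_\pm\to e^{\pm a}\lambda_\pm,\qquad \psi_n\to e^{-an}\psi_n .
$$

It increases $g$ at fixed $\Lambda$, $h$ and $E$.

For a normalized right eigenstate, the moments are $P_q=\sum_n(|u_n|^{2q}+|v_n|^{2q})$. A linear map is *quasi-local* if its kernel is bounded by $Ce^{-c|n-n'|}$. Such maps are bounded on $\ell^p$ for every $p>0$. Two states that are quasi-local images of each other therefore have the same $P_q$ up to constant factors.

Let $\|x\|$ be the distance to the integers. For each $h$, the Borel–Cantelli lemma shows that almost every $\theta$ satisfies

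$$
\begin{aligned}
\|x+k\omega\|&\ge c_\epsilon(1+|k|)^{-1-\epsilon}, && x\in\{2\theta,\,2\theta\pm2\varphi\},\\
\|Nx\|&\ge c(\ln N)^{-2}, && x\in\{4\theta,\,\theta\pm\varphi\},
\end{aligned}\tag{2}
$$

for all $\epsilon>0$, all integers $k$ and all large ring sizes $N$.

## 3 Eigenstate characteristics

The basic object is a ratio of shifted Sudler (sine) products,

$$
\Pi_n(\theta)=\prod_{k=1}^n\frac{M(\theta-k\omega)+h}{M(\theta-k\omega)-M(\theta)},\qquad \Pi_0=1 .
$$

**Theorem 1.** *Let $\theta$ satisfy (2), and let $\psi$ be a localized state of energy $E$. Then $E$ lies strictly outside the ellipse $\{\lambda\cos k+ig\sin k:k\in\mathbb R\}$, and the left tail decays at the rate*

$$
\frac1\xi:=-\limsup_{n\to\infty}\frac{\ln|\psi_{-n}|}{n}=\ln\frac{\big|E+\sqrt{E^2-\lambda^2+g^2}\big|}{\lambda+g}.\tag{3}
$$

*Moreover, $\psi$ and the sequence*

$$
f_{-n}=r^n\,\Pi_n(\theta)\quad(n\ge0),\qquad f_n=0\quad(n>0)\tag{4}
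$$

*are quasi-local images of each other. The constants of both maps can be kept fixed under all stretchings $0\le a<1/\xi$.*

The energy and the couplings $\lambda,g$ enter (4) only through the exponential $r^n$.

The Lyapunov exponent of Ref. [9] has $|E|$ in place of the first $E$ in (3). For $E$ in the open first quadrant, $0<\arg E\le\arg\sigma$, so $\big||E|+\sigma\big|<|E+\sigma|$. The mobility ring drawn there is thus larger than the ellipse. A state can lie inside that ring and still have finite $\xi$.

## 4 Size-dependent crossover

Fix a localized state of energy $E$ and stretch it, writing $\xi<\infty$ for the resulting length. We consider either of two states:

- the stretched state itself, for which we set $N=\infty$;
- any eigenstate of the stretched ring whose energy is within $(\ln\ln N)^2/N$ of $E$.

Let $\ell=\min(N,\xi)$ tend to infinity in any manner.

**Theorem 2.** *For every $|h|<2$ and almost every $\theta$, parts (a) and (b) hold for every localized state.*

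*(a) If the state is simple, such ring eigenstates exist for all large $N$, uniformly in the stretching.*

*(b) For each $q>0$ with $q\ne1$, all limit points of $-\ln P_q/[(q-1)\ln\ell]$ lie in a compact subinterval of $(0,1)$. They tend to $1$ as $q\to0$.*

*(c) There is one function $\tau$, independent of $E,\lambda,g,h,\theta$, such that for almost every $(h,\theta)$ and every localized state*

$$
\boxed{P_q=\min(N,\xi)^{-\tau(q)+o(1)}.}\tag{5}
$$

*As $q\to0$, $\tau(q)=-1+\alpha_0q-\chi q^2+o(q^2)$, where $\alpha_0>1$ and*

$$
\chi=\frac{3\pi^2}{5\sqrt5\,\ln(2+\sqrt5)}\approx1.834 .\tag{6}
$$

The dimensions $D_q=\tau(q)/(q-1)$ therefore lie strictly between $0$ and $1$ and vary with $q$. The finite-size fractal dimension $\Gamma=-\ln P_2/\ln(2N)$ used in Ref. [9] satisfies

$$
\Gamma=[D_2+o(1)]\,\min\Big(1,\frac{\ln\xi}{\ln N}\Big).
$$

It has a plateau for $N<\xi$ and then falls as $1/\ln N$, that is, linearly in the inverse Fibonacci index. The crossover size is $\xi^{1+o(1)}$, with $\xi$ given by (3).

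## 5 Physical origin of the pseudo-critical states

We next show that complex-energy states to which these theorems apply exist. They branch from

$$
E_*=\sqrt{\lambda^2-g^2+h^2}
$$

at cells where the hopping $M_n-h$ nearly vanishes.

**Theorem 3.** *Let $0\le g<h<2$, and suppose that $\|2\varphi+k\omega\|\ge c(1+|k|)^{-b}$ for some $c,b>0$ and all $k$. Let $\Lambda$ lie outside a discrete subset of $(0,\infty)$ that depends only on $h$. Then, for every neighborhood of $E_*$ and almost every $\theta$, a positive density of cells carry simple localized states with non-real energy in that neighborhood.*

The condition on $\varphi$ holds for almost every $h$. It also holds for every algebraic $h$, including the values $0.7$ and $0.75$ used in Ref. [9].

At the root of the branch, Eq. (3) gives

$$
\frac1{\xi_*}=\ln\frac{E_*+h}{\lambda+g},\qquad \xi_*\sim\frac{\lambda}{h-g}\quad(g\uparrow h).
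$$

The root meets the ellipse exactly at $g=h$. This is consistent with the empirical threshold $g_\infty=0.75$ at $h=0.75$ [9]. Other points of the branch can meet the ellipse at other values of $g$.

Reference [9] attributes pseudo-criticality to states confined by non-reciprocal domain walls. At $h=0$ there are no such walls. For $h=g=0$ and almost every $\theta$, the spectrum in $|E|>\lambda$ is pure point with exponentially decaying eigenfunctions [3]. It is nonempty because $(H^2)_{jj}$ has mean $\lambda^2+4$. By Theorem 2(a,b), stretching makes these states pseudo-critical too, so the walls are not necessary. The multifractality comes from the zeros of $\Pi_n$, which are weak bonds, and from its poles, which are cells nearly resonant with the center.

## 6 Discussion and conclusion

We have proved that stretched localized states of the mosaic chain are multifractal up to their localization length. For typical parameters they share one spectrum of exponents and obey the crossover law (5).

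The results concern two sites per cell and typical phases. They do not cover the resonant phase $\theta=0$ used in several figures of Ref. [9]. The error in (5) depends on the state being stretched. For an individual $h$ we prove the bounds (b) but not convergence of the exponents, and we have no closed form for $D_2$.

# Supplemental Materials

Write $e(x)=e^{2\pi ix}$ and $\Omega=e(\omega)$. Since $\omega=[0;4,4,\dots]$, any $n$ consecutive points of an orbit $x+k\omega$ are $c/n$-separated and $C/n$-dense on the circle. Constants may depend on the unstretched state and on the order of the moment.

## S1. Estimates for the trigonometric product

For $\operatorname{Im}\zeta>0$ define

$$
\mathcal R(\zeta)=\frac{M(\zeta)+h}{M(\zeta)-M(\theta)}=\prod_\pm\frac{\sin\pi(\zeta\pm\varphi)}{\sin\pi(\zeta\pm\theta)},\qquad
\mathcal F(\zeta)=\sum_{m\ge1}\frac{c_m\,e(m\zeta)}{m(1-\Omega^m)},
$$

where $c_m=M(m\theta)-M(m\varphi)$. Put $V=\operatorname{Re}\mathcal F$. Since $\ln\mathcal R=\sum_m c_me(m\zeta)/m$,

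$$
\sum_{k=1}^n\ln\mathcal R(\zeta-k\omega)=\mathcal F(\zeta-n\omega)-\mathcal F(\zeta).\tag{S1}
$$

**A gradient bound.** Let $s_\eta(x)=\ln|\sin\pi(x+i\eta)|$. For $0<\eta\le1$ and every $n$,

$$
|\mathcal F'(x+i\eta)|\le C/\eta,\qquad \Big|\sum_{k=1}^n s_\eta'(x-k\omega)\Big|\le C/\eta.\tag{S2}
$$

After telescoping the second sum, both quantities are bounded by finitely many translates of $|\mathcal S|$, where

$$
\mathcal S(\zeta)=\sum_{m\ge1}\frac{(-1)^me(m\zeta)}{\sin\pi m\omega}.
$$

We use the contour integral familiar from the quantum dilogarithm [12],

$$
\int_{\operatorname{Re}t=1/2}\frac{e(\zeta t)\,dt}{\sin\pi t\,\sin\pi\omega t}.
$$

It is uniformly bounded for $|\operatorname{Re}\zeta|\le1/2$ and $\operatorname{Im}\zeta>0$. Move the contour to the right and use $1/\omega=4+\omega$. The residues give $\mathcal S(\zeta)+\omega^{-1}\mathcal S(\zeta/\omega)=O(1)$.

Thus $\mathfrak m(\eta)=\eta\sup_x|\mathcal S(x+i\eta)|$ obeys $\mathfrak m(\eta)\le\mathfrak m(\eta/\omega)+C\eta$. Iterating until the height exceeds $1$ proves (S2). In particular, $V(\cdot+i\eta)$ varies by $O(1)$ on arcs of length $\eta$.

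**Changing the height.** For $0\le\eta'\le\eta\le1$,

$$
0\le s_\eta(x)-s_{\eta'}(x)\le\tfrac12\ln(1+C\eta^2/\|x\|^2).\tag{S3}
$$

Sum this over $O(1/\eta)$ consecutive orbit points whose closest distance to $0$ is at least $d$. By separation,

$$
\sum(s_\eta-s_{\eta'})\le C+\ln^+(\eta/d).\tag{S4}
$$

Equations (2), (S1) and (S4) give, uniformly for $n\le\ell$,

$$
\ln|\Pi_n(\pm\theta)|=V(\pm\theta-n\omega+i/\ell)-V(\pm\theta+i/\ell)+o(\ln\ell).\tag{S5}
$$

In particular $\ln|\Pi_n|=O(\ln n)$. A polynomial upper bound on $|\Pi_n|$ needs only a Diophantine condition on $2\theta$.

**Moments.** Define $I_p(\eta)=\int_0^1e^{pV(x+i\eta)}dx$. By (S2), (S5) and the spacing of the orbit,

$$
\sum_{n<\ell}|\Pi_n(\pm\theta)|^p=\ell^{1+o(1)}e^{-pV(\pm\theta+i/\ell)}I_p(1/\ell).
$$

Now consider a sequence whose moduli are proportional to

$$
e^{-n/\xi}\,|\Pi_n(\pm\theta)|\,(n+2)^{o(1)},\qquad 0\le n<N.\tag{S6}
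$$

For $n<\ell$ the exponential is of order one. Terms with $n>\ell^{1+\epsilon}$ are negligible. By (S2), replacing $\ell$ by $\ell^{1+\epsilon}$ changes the preceding sum by a factor $\ell^{O(\epsilon)}$. Normalizing the sequence therefore gives

$$
P_q=\ell^{1-q+o(1)}\,\frac{I_{2q}(1/\ell)}{I_2(1/\ell)^q}.\tag{S7}
$$

## S2. Reduction to one-way hopping: proof of Theorem 1

**The dual equation.** Let $(Sy)_n=y_{n+1}$ and $(Uy)_n=e(-\theta-n\omega)y_n$. Then $M=U+U^{-1}$ and $US=\Omega SU$. Set

$$
y=u+v,\qquad\mathcal P(w)=E-h+\lambda_+w,\qquad\mathcal Q(w)=E+h+\lambda_-/w.
$$

Equation (1) becomes

$$
\mathcal P(S)u=\mathcal Q(S)v=(E-M)y.\tag{S8}
$$

Here $y\neq0$, since $\mathcal P(S)$ annihilates no nonzero decaying sequence. The sum of the two symbols is

$$
\mathcal D=\mathcal P+\mathcal Q=z(1-rw)(1-w_-/w),\qquad w_-=-\lambda_-/z.
$$

From (S8), $\mathcal D(S)My=(\mathcal DW)(S)y$, where $W=E-\mathcal{PQ}/\mathcal D$. Note that $W(\infty)=-h$ and $W(0)=h$. For $\sigma\ne0$,

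$$
W(w)=-h+\frac{\beta+2h}{1-rw}+\frac{\beta w_-}{w-w_-},\qquad\beta=\frac{(\sigma-h)^2}{2\sigma}.\tag{S9}
$$

Put $Y=(y,U^{-1}y)^T$ and $\hat Y(w)=\sum_nY_nw^{-n}$. This function is analytic near the unit circle and satisfies

$$
A(w)\hat Y(w)=e(-\theta)\hat Y(\Omega w),\qquad A=\begin{pmatrix}W&-1\\1&0\end{pmatrix}.
$$

If $|r|<1$, work on the unit circle. Otherwise use a slightly larger circle. In both cases $A$ is analytic near the circle and has at most one pole outside it. That pole is simple, lies at $1/r$, and can occur only if $|r|<1$.

**Diagonalization.** This step is the standard duality argument [13]. A zero of $\hat Y$ would propagate along a dense orbit, so there is none on the circle. Complete $\hat Y$ by the real-analytic column $(-\overline{\hat Y_2},\overline{\hat Y_1})^T/|\hat Y|^2$. In this frame $A$ is triangular with constant diagonal.

Remove the off-diagonal entry by Fourier series. The divisors are $e(2\theta)\Omega^k-1$, which (2) controls. We obtain an analytic $B$ with $\det B=1$ and

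$$
B(\Omega w)^{-1}A(w)B(w)=R_\theta:=\operatorname{diag}(e(-\theta),e(\theta)).\tag{S10}
$$

**Factorization.** Birkhoff's theorem [14] gives $B=G\Delta B_0$ with $\Delta=\operatorname{diag}(w^k,w^{-k})$ and $k\ge0$. Here $G$ is analytic and invertible on and outside the circle, including $\infty$, and $B_0$ is so on and inside it. Then

$$
\tilde A(w):=G(\Omega w)^{-1}A(w)G(w)=\Delta(\Omega w)B_0(\Omega w)R_\theta B_0(w)^{-1}\Delta(w)^{-1}.
$$

The two expressions show that $\tilde A$ is rational, with poles possible only at $0$ and $1/r$. Also $\det\tilde A=1$, since $\det G$ is constant by Liouville's theorem, and $\operatorname{tr}\tilde A(\infty)=-h$.

Suppose that $k\ge1$. Then $\tilde A_{12}$ has a zero of order at least two at $0$ and at most one simple pole, so it vanishes identically. The diagonal entries are now reciprocal, and each can have a pole only at $1/r$. Hence they are constant. Their values at $0$ give $M(\pm\theta+k\omega)=-h$, contrary to (2).

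Therefore $k=0$, and $\operatorname{tr}\tilde A(0)=\mu:=M(\theta)\ne-h$. So $\tilde A$ is not constant, and the outer pole must be present. This proves $|r|<1$, which is the statement about the ellipse. By (S9), it also proves $\sigma+h\ne0$.

We now have $\tilde A=A_\infty+\mathsf R/(1-rw)$. The matrix $\mathsf R$ has rank one, like the residue of $A$, and its trace is $\mu+h\neq0$. A constant conjugation, absorbed in $G$, makes $\mathsf R=\operatorname{diag}(\mu+h,0)$. The condition $\det\tilde A=1$ then forces $\tilde A_{22}=0$ and $\tilde A_{12}\tilde A_{21}=-1$. A further diagonal conjugation gives

$$
\tilde A=\begin{pmatrix}W^0&-1\\1&0\end{pmatrix},\qquad W^0=-h+\frac{\mu+h}{1-rw}.\tag{S11}
$$

**Return to the lattice.** The vector $Z=G(S)^{-1}Y$ solves $UZ=\tilde A(S)Z$. With $f=(M+h)Z_1$, this says

$$
Z_2=U^{-1}Z_1,\qquad(\mu+h)Z_1=(1-rS)f,
$$

and hence

$$
(M_n-\mu)f_n=r(M_n+h)f_{n+1}.\tag{S12}
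$$

Since $M_0=\mu$, the only solution is a multiple of (4). To recover $\psi$ from $y$, use $v=y-u$ and the following consequence of (S8):

$$
(\sigma+h)u=\big[(1-w_-S^{-1})^{-1}\mathcal Q(S)-E+M\big]y.
$$

Every infinite series in these maps is a series in $S^{-1}$ with exponentially decaying coefficients. Stretching replaces $S$ by $e^aS$, which only reduces those coefficients. The one positive power occurs in $1-rS$, where $|r|<1$. This proves uniform quasi-locality. The one-sided form of the maps, together with $\ln|\Pi_n|=O(\ln n)$, gives (3). ∎

## S3. Eigenstates of finite rings

Put $K=(\ln\ln N)^2$ and $\Omega'=e(\omega_N)$, and let $|E'-E|\le K/N$. In this section $A,z,r,w_-$ are evaluated at $E'$. Fix an arbitrarily large integer $J$.

**Approximate reduction.** Begin with the unstretched couplings. In (S10), substitute $B'=Be^X$ and $\vartheta$ for $B$ and $\theta$, with $X$ traceless, and expand in powers of $E'-E$ and $\omega_N-\omega$. Each order requires inverting

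$$
X\mapsto R_\theta^{-1}X(\Omega w)R_\theta-X(w)\tag{S13}
$$

on a known traceless analytic function. The diagonal mean of that function is absorbed into $\vartheta$. All other Fourier modes have the fixed divisors $\Omega^k-1$ or $e(\pm2\theta)\Omega^k-1$. Finitely many orders therefore give, on a fixed annulus,

$$
B'(\Omega'w)^{-1}AB'=R_\vartheta+O(N^{-J}),\qquad\vartheta=\theta+\theta_1(E'-E)+O(K^2/N^2).\tag{S14}
$$

The first column of the first-order equation can be solved with $\theta$ unchanged exactly when $\theta_1=0$. By (S8), such a solution is equivalent to a decaying solution of $(H-E)\psi'=\psi$. Thus $\psi$ is simple exactly when $\theta_1\neq0$.

The matrix $G^{-1}B'B_0^{-1}$ is close to the identity, so it has a Birkhoff factorization with $k=0$ and factors close to the identity [14]. Hence $B'=G'B_0'$ with $G'\to G$.

By (S14), the negative Fourier part of $\tilde A'=G'(\Omega'w)^{-1}AG'$ is $O(N^{-J})$. The rest has the form $A_\infty+\mathsf R/(1-rw)$. Normalizing $\mathsf R$ as before gives (S11) with $\mu=M(\vartheta)$, up to an error $O(N^{-J})$.

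After stretching, $1-rS$ need not be invertible on the ring, so we clear it. Let $\mathsf D=\operatorname{diag}(1-rw,1)$. The residues of $A$ and $\tilde A'$ both have range spanned by $(1,0)^T$. Therefore $\mathsf L=\mathsf D\,G'(\Omega'w)^{-1}\mathsf D^{-1}$ is regular at $1/r$, and

$$
\mathsf D(U-\tilde A')G'^{-1}=\mathsf L\,\mathsf D(U-A).
$$

Substitute $w=e^aS$, with $S$ now the cyclic shift. The operators $\mathsf D$, $\mathsf DA$, $\mathsf D\tilde A'$, $\mathsf L$ and $G'^{\pm1}$ are uniformly quasi-local. A ring eigenstate of energy $E'$ satisfies $\mathsf D(U-A)Y=0$. As in S2, its $\ell^p$ norms are comparable to those of a periodic sequence $f$ that obeys (S12) up to $O(N^{-J})\|f\|_\infty$. From now on the couplings are the stretched ones.

**The profile.** The ring phases $x_n=\theta+n\omega_N$ run through $\theta+\mathbb Z/N$. Choose the site $n_0$ and the sign that minimize $\|x_n\mp\operatorname{Re}\vartheta\|$. Then $x_{n_0}=\pm\theta+O(K/N)$.

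For every other choice of site and sign, this distance is at least $\|2N\theta\|/(2N)$. Also $\|x_n\pm\varphi\|\ge\|N(\theta\pm\varphi)\|/N$. By (2), all sine factors in

$$
\Pi_n'=\prod_{k=1}^n\frac{M(x_{n_0-k})+h}{M(x_{n_0-k})-M(\vartheta)},\qquad n<N,
$$

have modulus at least $c/(N\ln^2N)$.

For $n\le N^{1/4}$, comparing factors gives $\Pi_n'/\Pi_n(\pm\theta)=1+O(n^3K/N)$. For larger $n$ we compare logarithms in two steps.

1. Raise all sine factors to the height $\eta=CK/N\ge|\operatorname{Im}\vartheta|$. By (S3) and the spacing $1/N$, this costs $O(K)$.
2. Move their arguments onto the irrational orbit. The displacements are affine in $k$ and of size $O(\eta)$. The first-order term is $O(1)$ by (S2) and summation by parts. The remainder is $O(K)$, because $|s_\eta''(x)|\le C/(\|x\|^2+\eta^2)$.

With (S2) and (S5), this gives $\ln|\Pi_n'/\Pi_n(\pm\theta)|=o(\ln N)$.

All partial products are bounded by $N^C$, with $C$ independent of $J$. Iterating the recurrence from $n_0$ yields

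$$
f_{n_0-n}=f_{n_0}r^n\Pi_n'+O(N^{C-J})\|f\|_\infty .
$$

Since $\ln|r|=-1/\xi+O(K/N)$, the main term has the form (S6). The error is negligible in any fixed $\ell^p$ once $J$ is large. Hence (S7) holds on rings as well.

**Existence.** Let $\mathcal T(w)=\operatorname{tr}[A(\Omega'^{N-1}w)\cdots A(w)]$. Eliminating one block in (S8) gives $\det(E'-H)=\pm\det\mathcal D(S)\det[W(S)-M]$. In the Fourier basis the last matrix is periodic tridiagonal, so

$$
\det(E'-H)=\pm z^N(1-w_-^N)(1-r^N)\,[\mathcal T(1)-M(N\theta)].
$$

The trace $\mathcal T$ is a rational function of $w^N$ with at most two poles, both simple. It satisfies $\mathcal T(\infty)=M(N\varphi)$ and $|\mathcal T(0)|\le2$. For some constant $T_0$, therefore,

$$
\mathcal T(w)=M(N\varphi)+\frac{T_0-M(N\varphi)}{1-(rw)^N}+\frac{[T_0-\mathcal T(0)]\,w_-^N}{w^N-w_-^N}.
$$

Evaluating at $w=e^{-a}$ and using (S14) gives $T_0=M(N\vartheta)+O(N^{2-J})$.

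Set $E'=E+s/N$. Up to a nonvanishing factor, the determinant for $|s|\le K$ is

$$
M(N\theta+\theta_1s)-M(N\theta)-b_Ne^{-s/\sigma}+O(N^{-1/2}),\qquad|b_N|\le4,
$$

with $\sigma$ evaluated at $E$. Assume $\theta_1\neq0$.

If $2\pi i\theta_1\ne\pm1/\sigma$, every subsequential limit is an exponential sum with at least two distinct exponents. It has a zero by Hadamard's factorization theorem. Hurwitz's theorem and compactness then give an eigenvalue with bounded $s$.

Otherwise, multiply by $x=e^{s/\sigma}$. The main term becomes $\alpha x^2-M(N\theta)x+\alpha'$, with $|\alpha|=1$ and $|\alpha'|\le5$. By (2), it has a root with $c(\ln N)^{-2}\le|x|\le C$. Rouché's theorem gives an eigenvalue with $s=O(\ln\ln N)$. This proves Theorem 2(a). ∎

## S4. The multifractal spectrum

The functions $\Phi_\ell(p)=\ln I_p(1/\ell)/\ln\ell$ are convex and, by (S2), uniformly Lipschitz. By (S7), each subsequential limit $\Phi$ gives the exponent

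$$
\tau(q)=q-1+q\Phi(2)-\Phi(2q).\tag{S15}
$$

### Comparison of arcs

Choose $C_0$ so that $C_0/\eta$ consecutive orbit points are $\eta/4$-dense. Call a scale $\eta$ *$\epsilon$-good* if $\|\theta\pm\varphi+k\omega\|\ge\epsilon\eta$ for all $|k|\le2C_0/\eta$.

**Lemma.** *Let $\eta$ be $\epsilon$-good, with $\epsilon\le1$. For $0<\eta'<\eta$, put $T(x)=V(x+i\eta')-V(x+i\eta)$. For $p>0$, the integrals of $e^{pT}$ over any two arcs of length $\eta$ agree within a factor $C\epsilon^{-2p}$.*

*Proof.* Each half of the first arc can be moved into the second by a shift $-n_1\omega$, and also by a shift $n_2\omega$, with $1\le n_1,n_2\le C_0/\eta$. By (S1) and the sign in (S3), only the numerator of $\mathcal R$ can lower $T$ along the backward orbit. Only its denominator can lower $T$ along the forward orbit.

Since $\eta$ is good, for each $x$ either the backward orbit stays $\epsilon\eta/2$ away from $\pm\varphi$, or the forward orbit stays that far from $\pm\theta$. So (S4) gives

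$$
e^{pT(x)}\le C\epsilon^{-2p}\big[e^{pT(x-n_1\omega)}+e^{pT(x+n_2\omega)}\big].
$$

Integration proves the lemma. ∎

Most scales are good. Let $m_k=1,4,17,\dots$ for $k\ge0$ be the convergent denominators of $\omega$, so that $m_k\omega\equiv(-1)^k\omega^{k+1}$ modulo one. Put $X_k(x)=(m_kx,m_{k+1}x)\in\mathbb T^2$.

For a nonzero integer pair $(j_1,j_2)$, the integers $j_1m_k+j_2m_{k+1}$ are eventually distinct. The strong law for bounded orthogonal functions and Weyl's criterion show that, for almost every $x$, the sequence $X_k(x)$ equidistributes along every arithmetic progression of $k$. Likewise $(X_k(\theta),X_k(\varphi))$ equidistributes in $\mathbb T^4$ for almost every pair.

If $\omega^k$ is not $\epsilon$-good, one of $X_k(\theta\pm\varphi)$ lies within $O(\epsilon)$ of a fixed segment of direction $(1,-\omega)$. So for every $h$ and almost every $\theta$, the bad $k$ have upper density $O(\epsilon)$ in each progression.

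### The dimensions are positive

Fix $\epsilon$ so that more than half of the scales $\omega^k$ are good. Consider the probability density proportional to $e^{2V(x+i/\ell)}$.

At a good scale $\eta>1/\ell$, adjacent arcs of length $\eta$ have comparable mass, by the lemma and (S2). Such an arc therefore holds at most a fraction $1-c$ of the mass of the concentric arc of length $\eta/\omega>3\eta$. Multiplying over scales, every arc of length $1/\ell$ has mass at most $C\ell^{-d}$ for some $d>0$.

By (S2) and (S7), $P_q\le\ell^{-(q-1)d+o(1)}$ for $q>1$. Monotonicity of Rényi entropies extends the lower bound $d$ on the dimensions to $q<1$.

### Small moments

We relate $\Phi$ near $0$ to a variance, following the idea known as Makarov's principle [15]. Let

$$
\nu(\eta)=\eta^2\int_0^1|\mathcal F'(x+i\eta)|^2dx .
$$

First we show that the mean of $\eta^2|\mathcal F'|^2$ over any arc of length $R\eta\le1$ is $\nu(\eta)+O(R^{-1/3})$. Put $\eta_1=\sqrt R\,\eta$. Any two such arcs are related, up to a displacement $\eta_1$, by a shift $n\omega$ with $n\le C/\eta_1$.

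The derivative of (S1) is $O(1/\eta_1)$ at height $\eta_1$. Lowering the height to $\eta$ changes each of its cotangent terms by at most

$$
\frac{C\eta_1}{(\|x\|+\eta)(\|x\|+\eta_1)},
$$

where $x$ is the real part of the argument. This kernel has integral $O(\ln R)$, and the orbit points are $c\eta_1$-separated. The shift therefore changes $\eta\mathcal F'$ by $O(R^{-1/2}\ln R)$ in mean over the arc. Since $\eta\mathcal F'$ is bounded, the claim follows.

Because $V$ is harmonic, $I_p''=p^2\int|\mathcal F'|^2e^{pV}dx$. On each arc, $e^{pV}$ is constant up to a factor $1+O(pR)$. Take $R=p^{-1/2}$, and use the whole circle as the arc when $R\eta>1$. This gives

$$
\eta^2I_p''/I_p=p^2[\nu(\eta)+O(p^{1/6})].
$$

Put $t=\ln(1/\eta)$ and $\gamma=d\ln I_p/dt$. The left side equals $\dot\gamma+\gamma+\gamma^2$. We have $\gamma\ge0$, since $I_p$ is convex and has a finite limit as $\eta\to\infty$. Hence $\gamma\le Cp^2+O(e^{-t})$. Averaging over $0\le t\le\ln\ell$ gives

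$$
\Phi_\ell(p)=\bar\nu_\ell\,p^2+O(p^{13/6})+O(1/\ln\ell),\tag{S16}
$$

where $\bar\nu_\ell$ is the average of $\nu$.

Set $a_m=(m\sin\pi m\omega)^{-2}$. By separation, $\sum a_m=O(1)$ on each dyadic range of $m$. The terms in that range with $m\|m\omega\|>R$ contribute $O(1/R)$. Parseval's identity now gives

$$
\bar\nu_\ell=\frac1{16\ln\ell}\sum_{m\le\ell}a_mc_m^2+o(1).
$$

We evaluate $\sum a_m$ by the method of Beck [16]; see also Ref. [17]. If $j$ is the integer nearest to $m\sqrt5$, then $a_m\simeq20/[\pi^2(j^2-5m^2)^2]$ when $m$ is large and $m\|m\omega\|$ is bounded. Each class of nonzero elements $j+m\sqrt5$ modulo $\pm(2+\sqrt5)^{\mathbb Z}$ occurs once per increment $\ln(2+\sqrt5)$ of $\ln m$.

The integers of $\mathbb Q(\sqrt5)$ form a principal ideal ring with residue field $\mathbb F_4$ at $2$, and $2+\sqrt5$ is the cube of the fundamental unit. An ideal therefore gives three classes if it is divisible by $2$, and one otherwise. The sum of inverse squared norms over classes is

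$$
\Big(\frac{15}{16}+\frac3{16}\Big)\zeta_{\mathbb Q(\sqrt5)}(2)=\frac98\cdot\frac{2\pi^4}{75\sqrt5}.
$$

It follows that $\sum_{m\le\ell}a_m\sim\chi\ln\ell$, with $\chi$ given by (6).

Next, write

$$
c_m^2=2+M(m\varphi)^2+M(2m\theta)-2M(m\varphi)M(m\theta).
$$

Summed with the weights $a_m$, the last two terms have variance $O(\ln\ell)$ in $\theta$. Chebyshev's inequality and Borel–Cantelli along $\ln\ell=j^2$ make their sum $o(\ln\ell)$ almost everywhere. The dyadic bound extends this to all $\ell$.

Thus $\liminf\bar\nu_\ell\ge\chi/8$ for every $h$ and almost every $\theta$. The same argument in $\varphi$ gives $\bar\nu_\ell\to\chi/4$ for almost every pair.

By (S16), every limit $\Phi$ lies between two positive multiples of $p^2$ near $0$. It is therefore not linear on any interval $[0,p]$, and convexity makes $\Phi(p)/p$ strictly increasing. Equation (S15) gives $D_q<1$, and $D_q\to1$ as $q\to0$. With compactness of the set of limits, this proves Theorem 2(b).

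### Convergence and universality

Fix a large even integer $R$ and define

$$
\eta_j=\omega^{jR},\qquad T_j(x)=V(x+i\eta_{j+1})-V(x+i\eta_j),\qquad\mathcal J_j=\int_0^1e^{pT_j}dx .
$$

By (S2), $|T_j|\le CR$, and $T_j$ varies by $O(1)$ on arcs of length $\eta_{j+1}$. If $\eta_{j+1}$ is $1/R$-good, the lemma gives

$$
\ln\int e^{p(T_j+\dots+T_{n-1})}=\ln\mathcal J_j+\ln\int e^{p(T_{j+1}+\dots+T_{n-1})}+O(\ln R).
$$

At the other scales, which have upper density $O(1/R)$, the error is $O(R)$. So for large $n$,

$$
\ln I_p(\eta_n)=\sum_{j<n}\ln\mathcal J_j+O(n\ln R).\tag{S17}
$$

Put $k=jR$. By the dyadic bounds on $a_m$, we can approximate $T_j$ in $L^2$, to any accuracy and uniformly in large $j$, by keeping only Fourier modes for which $m\eta_j$, $1/(m\eta_j)$ and $m\|m\omega\|$ are bounded. These modes have the form $m=j_1m_k+j_2m_{k+1}$, with $(j_1,j_2)$ in a fixed finite set.

For each such pair, $m\eta_j$ and $m(1-\Omega^m)$ converge to nonzero limits as $j\to\infty$. The coefficient $c_m$ is a fixed trigonometric polynomial in $X_k(\theta)$ and $X_k(\varphi)$. For $x$ uniform on the circle, the distribution of $X_k(x)$ tends to the uniform one on $\mathbb T^2$.

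Since $|T_j|\le CR$, the exponential in $\mathcal J_j$ can be replaced by a positive bounded Lipschitz function. Consequently $\ln\mathcal J_j$ is approximated, to any accuracy and for all large $j$, by a fixed continuous function of $(X_k(\theta),X_k(\varphi))$. By equidistribution, its averages converge to a constant that depends only on $p$ and $R$.

Equation (S17) now places all limit points of $\Phi_\ell(p)$ within $O(R^{-1}\ln R)$ of a number independent of $(\theta,\varphi)$. Letting $R\to\infty$ proves (5). Finally, (S15) and (S16) give the stated expansion, with $\alpha_0=1+\Phi(2)>1$. This proves Theorem 2(c). ∎

For a single unshifted Sudler product at a quadratic irrational, power-law growth of the moments was proved earlier by Aistleitner and Borda [18].

## S5. The complex branch: proof of Theorem 3

**Phases.** Let $\theta_*=\varphi+1/2$, so that $M(\theta_*)=h$. Consider the set

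$$
\Theta=\{\vartheta:\ \|2\vartheta+k\omega\|\ge\tfrac c2(1+|k|)^{-b-2}\text{ for all }k\}.
$$

Within distance $\delta$ of $\theta_*$, the condition can fail only for $|k|\gtrsim\delta^{-1/b}$. It therefore fails on a set of measure $o(\delta)$, and $\Theta$ has positive measure on both sides of $\theta_*$, arbitrarily close to it.

**The reference problem.** Take $\vartheta\in\Theta$ near $\theta_*$ and $E$ near $E_*$. Since $g<h$, we have $|r|<1$. The one-way potential (S11), with $\mu=M(\vartheta)$, has the two solutions

$$
\hat y^\pm(w)=(1-rw)\sum_{n\ge0}\Pi_n(\pm\vartheta)(rw)^n.
$$

By S1, they are uniformly analytic on a disc of radius greater than $1$. The determinant of the corresponding vectors $\hat Y^\pm$ is rotation invariant, hence equal to its value $-2i\sin2\pi\vartheta\neq0$ at the origin. So they form a frame $B$ satisfying (S10).

With $\epsilon=M(\vartheta)-h$, Eq. (S9) gives the perturbation

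$$
W-W^0=\frac{\beta-\epsilon}{1-rw}+\frac{\beta w_-}{w-w_-}.
$$

**Iteration.** We seek a constant $t$ such that the matrix with potential $W+t$ is conjugate to $R_\vartheta$. We use Newton's method with a counterterm [19].

Changing the potential by $\delta W$ multiplies $A$ on the right by $1+\delta W\,\mathsf N$, where $\mathsf N=\left(\begin{smallmatrix}0&0\\-1&0\end{smallmatrix}\right)$. Moreover $(B^{-1}\mathsf NB)_{11}=B_{11}B_{12}/\det B$. Writing $\langle\cdot\rangle$ for the mean over the unit circle, initially $\langle B_{11}B_{12}\rangle=\langle\hat y^+\hat y^-\rangle=1$.

Suppose the current conjugation gives $R_\vartheta e^F$, with $F$ traceless and $\|F\|=\delta_j$. Change $t$ by the amount $\delta t$ for which $F+\delta t\,B^{-1}\mathsf NB$ has zero diagonal mean. Let $X$ be the preimage of this function under (S13), with $\vartheta$ in place of $\theta$, and replace $B$ by $Be^X$.

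The linear terms cancel. Shrinking the annulus by a small constant times $2^{-j}$ gives $\delta_{j+1}\le C^{j+1}\delta_j^2$, uniformly on $\Theta$. The iteration converges when $|\beta|+|\epsilon|$ is small, and its limit is holomorphic in $E$. The first step gives

$$
t=-\langle(W-W^0)\hat y^+\hat y^-\rangle+O\big((|\beta|+|\epsilon|)^2\big)=\epsilon-\beta\,\Xi+O\big((|\beta|+|\epsilon|)^2\big),
$$

where $\Xi=\hat y^+(w_-)\hat y^-(w_-)$.

**Zeros of the counterterm.** As $(\vartheta,E)\to(\theta_*,E_*)$, the factor $\Xi$ tends to the real number

$$
\Xi_*=(1-\rho)^2\prod_\pm\sum_{n\ge0}\Pi_n(\pm\theta_*)\rho^n,\qquad\rho=\frac{E_*-h}{E_*+h}.
$$

This function is analytic for $|\rho|<1$ and equals $1$ at $\rho=0$. Its zeros define the excluded discrete set of $\Lambda$.

Put $E=E_*+|\epsilon|^{1/2}s$ and $c_*=\Xi_*E_*^2/(2h^3)\ne0$. Then $t/|\epsilon|\to\operatorname{sgn}\epsilon-c_*s^2$ locally uniformly. Hence $t$ has two simple zeros,

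$$
E=E_*\pm\sqrt{\epsilon/c_*}\,[1+o(1)].
$$

They are non-real on the side of $\theta_*$ where $\epsilon/c_*<0$.

At either zero, $B_{11}$ is the transform of an exponentially decaying solution of $My=W(S)y$. Then $u=\mathcal Q\mathcal D^{-1}y$ and $v=\mathcal P\mathcal D^{-1}y$ solve (1) at the phase $\vartheta$.

Differentiating the conjugation in $E$ gives $\langle(\partial_EW+\partial_Et)B_{11}B_{12}\rangle=0$. The coefficient $\theta_1$ of (S14) is a nonzero multiple of $\langle\partial_EW\,B_{11}B_{12}\rangle$. Since $\partial_Et\ne0$, we get $\theta_1\neq0$, so the state is simple.

By the ergodic theorem, for almost every $\theta$ the phase $\theta+n\omega$ is one of these $\vartheta$ for a positive density of $n$. Translating the state to cell $n$ proves the theorem. ∎

**Algebraic $h$.** In this case $e(\varphi)$ is algebraic. Consider the linear form $2\log e(\varphi)+2(k\omega+j)\log(-1)$, with $j,k$ integers. It is nonzero by the Gelfond–Schneider theorem when $k\ne0$, and because $|h|<2$ when $k=0$. Baker's theorem bounds a nonzero linear form in fixed logarithms of algebraic numbers, with algebraic coefficients of bounded degree, from below by a fixed negative power of their height [20]. This gives the Diophantine condition of Theorem 3.
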